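\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ev}{ev}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Interpolation determinants and rigidity of preperiodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

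\begin{abstract}
We give an elementary proof of the rigidity theorem of Yuan--Zhang and Carney: over any field, two polarizable endomorphisms of a projective variety which share a Zariski dense set of preperiodic points share all of them. The arithmetic Hodge Index Theorem is replaced by a height inequality for the values of a rational function at preperiodic points, which we prove by comparing two determinants.
\end{abstract}

\maketitle

\section{Introduction}

Heights enter arithmetic dynamics through a dichotomy. For a polarized endomorphism over a finitely generated field, the height stays bounded along a finite orbit and grows at a known exponential rate along an infinite one. To show that a point is preperiodic, it is therefore enough to beat that rate. We do this for the points which arise when two endomorphisms are compared.

A projective variety will mean an integral projective scheme over a field $\K$. It need not be normal or geometrically integral. We write line bundles additively. An endomorphism $f$ of a projective variety $X$ is \emph{polarizable} if $f^*L\cong qL$ for some ample line bundle $L$ and integer $q\ge2$, and $(X,f,L)$ is then a \emph{polarized dynamical system}. Let $\Prep(f)$ be the set of points of $X(\overline\K)$ with finite forward orbit. Our goal is a new proof of the following result, which is \cite[Theorem 1]{Carney2}.

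\begin{introtheorem}\label{rigidity}
Suppose $f$ and $g$ are polarizable endomorphisms of a projective variety $X$ over an arbitrary field $\K$. Then these conditions are equivalent:
\begin{enumerate}
\item $g(\Prep(f))\subset\Prep(f)$.
\item $\Prep(f)\subset\Prep(g)$.
\item $\Prep(f)\cap\Prep(g)$ is Zariski dense in $X$.
\item $\Prep(f)=\Prep(g)$.
\end{enumerate}
\end{introtheorem}

The two maps may be polarized by different line bundles. The theorem is due to Baker--DeMarco~\cite{BD} for the complex projective line, to Yuan--Zhang~\cite{YZ1,YZ2} in characteristic zero, and to Carney~\cite{Carney1,Carney2} in positive characteristic.

The hard implication is $(3)\Rightarrow(4)$. To our knowledge, all earlier proofs for general $X$ pass through the equality case of an arithmetic Hodge Index Theorem for adelic line bundles. In \cite{Carney2} this requires an intersection theory on limits of models of a finitely generated field, an extension of Zhang's inequality for the essential minimum, Berkovich spaces, and admissible metrics built from the Picard variety. We need none of these, and we do not use equidistribution. Our argument works directly on $X$, in all dimensions and characteristics at once. It does not reprove the Hodge Index Theorem, or the equality of equilibrium measures which \cite{YZ2,Carney2} deduce from it.

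\subsection{A height inequality}

Let $K$ be a field finitely generated over its prime field. Section~\ref{heights} recalls the construction of a real-valued height $h$ on $\oK$ with the Northcott property. For $K=\Q$ it is the usual logarithmic Weil height. The key step concerns only one dynamical system.

\begin{introtheorem}\label{inequality}
Let $(X,f,L)$ be a polarized dynamical system of dimension $n\ge1$ over $\oK$, and fix $y\in\Prep(f)$. There is a constant $C$ with the following property. Let $D\ge2$, let $Q_0,Q_1\in H^0(X,DL)$ with $Q_0(y)\ne0$, and put $\psi=Q_1/Q_0$. If $B\ge0$ is such that
\[
S=\{x\in\Prep(f): Q_0(x)\ne0,\ h(\psi(x))\le B\}
\]
is Zariski dense in $X$, then
\[
h(\psi(y))\le C\,D^{n/(n+1)}(B+\log D).
\]
\end{introtheorem}

What matters is that the exponent is less than one. Suppose $g^*M\cong rM$ and (3) holds. The coordinates of the iterate $g^\ell$ are rational functions with $D=r^\ell$, and they have bounded height at the common preperiodic points. Theorem~\ref{inequality} then says that $g^\ell(y)$ has height $o(r^\ell)$ for \emph{every} $y\in\Prep(f)$. This forces $y\in\Prep(g)$.

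To prove Theorem~\ref{inequality}, we study the relations $Q_1A_0=Q_0A_1$ between sections $A_0,A_1$ of degree comparable to $D$. They are cut out by evaluation at $O(D^n)$ points of $S$. In a spanning set adapted to $f$, each such linear condition has height $O(B+\log D)$. Adjoining the Taylor coefficients at $y$, up to order about $t$, of either $A_0$ or $A_1$ gives two determinants. Their ratio is exactly $\psi(y)^j$, where $j\gg t^n$ is the number of rows adjoined. Each new row has height $O(t\log D)$, so
\[
h(\psi(y))\ll (D/t)^n(B+\log D)+t\log D,
\]
and we take $t$ close to $D^{n/(n+1)}$.

Several of the ingredients are borrowed. Spanning sets made from products of iterates were introduced by Baker~\cite{Baker} on $\P^1$ and by Looper~\cite{Looper} in higher dimension, in order to bound determinants of evaluations. Yap~\cite{Yap} applies them to quantitative equidistribution. Ours is a variant of theirs. Comparing heights through an auxiliary relation with small coefficients is the method of Habegger's theorem on plane curves~\cite{Habegger}, which has a square-root error term, as Theorem~\ref{inequality} does for $n=1$. Using a determinant in place of Siegel's lemma follows Laurent~\cite{Laurent}. The heights are essentially Moriwaki's~\cite{Moriwaki}, and at singular points we use a simple case of the division algorithm of Hironaka~\cite{Hironaka} and Grauert~\cite{Grauert}. The contribution here is Theorem~\ref{inequality}, with its pair of determinants, and its application to rigidity.

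We prove what we need from these sources. Beyond textbook algebra and algebraic geometry, we quote only Mahler's bound for the coefficients of a polynomial and Fakhruddin's theorem that periodic points are dense. The latter is used only for $(2)\Rightarrow(3)$, just as in \cite{Carney2}.

\subsection{Outline of paper}
Section~\ref{heights} sets up heights. Section~\ref{systems} constructs the spanning set and bounds its values at preperiodic points, and Section~\ref{jets} bounds its Taylor coefficients. Theorem~\ref{inequality} is proven in Section~\ref{determinants}, and Theorem~\ref{rigidity} in Section~\ref{dynamics}.

\section{Heights}\label{heights}

This section is standard; compare \cite{Moriwaki}, \cite[Section 1]{BPS} and \cite[Chapter 3]{CM}. A reader interested only in number fields may use the usual places and Weil height, and needs just the notation of Section~\ref{norms}.

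\subsection{The product formula}
Choose a transcendence basis $T_1,\dots,T_d$ of $K$ over its prime field. Let $\Lambda$ be $\Z[T_1,\dots,T_d]$ in characteristic zero and $\F_p[T_1,\dots,T_d]$ in characteristic $p$. Let $K_0$ be its fraction field, so that $\oK=\overline{K_0}$. For nonzero $P\in\Lambda$ put
\[
\mu(P)=\deg P+\int_{(S^1)^d}\log|P(\theta)|\,d\theta,
\]
where $d\theta$ is Haar probability measure and the integral is omitted in characteristic $p$. The integral is finite, and it is nonnegative by Jensen's formula and induction on $d$. Mahler's inequality~\cite{Mahler} bounds each coefficient of $P$ by $2^{d\deg P}\exp\int\log|P|\,d\theta$. Hence, in any characteristic, only finitely many $P$ have $\mu(P)$ below a given bound.

Let $\Omega$ be the measure space consisting of the following absolute values on $K_0$.
\begin{enumerate}
\item[(a)] For each irreducible $P\in\Lambda$ up to units, $|a|=e^{-\mu(P)\ord_P(a)}$, with mass one.
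\item[(b)] The absolute value given on $\Lambda$ by $|a|=e^{\deg a}$, with mass one.
\item[(c)] In characteristic zero, $|a|=|a(\theta)|$ for each $\theta\in(S^1)^d$ with algebraically independent coordinates. These $\theta$ have full measure, and we use the measure $d\theta$.
\end{enumerate}
Then $\int_\Omega\log|a|=0$ for all $a\in K_0^\times$. Indeed, it suffices to check this for irreducible $a\in\Lambda$, where it is the definition of $\mu$.

A \emph{place} $v$ is an absolute value on $\oK$ extending a member of $\Omega$. Suppose $\varphi(v)$ depends only on the restriction of $v$ to a finite normal extension $K'/K_0$. We define $\int\varphi\,dv$ by averaging $\varphi$ over the finitely many extensions to $K'$ of each member of $\Omega$, and then integrating over $\Omega$. As $\Aut(K'/K_0)$ permutes these extensions transitively, the result is independent of $K'$. The average of $\log|a|_v$ is $[K':K_0]^{-1}\log|N_{K'/K_0}(a)|$, so we have the product formula
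\[
\int\log|a|_v\,dv=0\qquad(a\in\oK^\times).
\]

For a nonzero vector $a=(a_0,\dots,a_N)$ over $\oK$, the function $\log\max_i|a_i|_v$ is integrable. It vanishes above all but finitely many members of type (a). On type (c) its average is continuous in $\theta$ away from a hypersurface, by continuity of roots. It is dominated there by an integrable function, by Cauchy's bound for the roots of the minimal polynomials of the nonzero $a_i$ and their inverses.

\subsection{Norms and heights}\label{norms}
Put $\|a\|_v=\max_i|a_i|_v$, and define
\[
h(a)=\int\log\|a\|_v\,dv,\qquad h(\alpha)=h(1,\alpha)\quad\text{for }\alpha\in\oK.
\]
By the product formula, $h$ is a nonnegative function on $\P^N(\oK)$. The definition gives $h(a\otimes b)=h(a)+h(b)$ and $h(\alpha^j)=jh(\alpha)$ for $j\ge1$, and if $a_0\ne0$ then
\begin{equation}\label{coordinates}
\max_i h(a_i/a_0)\le h(a)\le\sum_i h(a_i/a_0).
\end{equation}

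Let $\epsilon_v$ be $1$ if $v$ is archimedean and $0$ otherwise, so that $\int\epsilon_v\,dv\le1$. For a polynomial $P$ over $\oK$, let $|P|_v$ be the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. Then $|PP'|_v\le|P|_v|P'|_v$.

An \emph{adelic constant} is a function of $v$ of the form
\[
c_v=\bigl(2^{\epsilon_v}\max\{1,|a_1|_v,\dots,|a_s|_v\}\bigr)^e,\qquad a_i\in\oK,\quad e\ge1.
\]
It satisfies $c_v\ge1$ and $\int\log c_v\,dv<\infty$. The norms of finitely many given polynomials are bounded by a single adelic constant, and so is any finite product of adelic constants.

\begin{lemma}[Northcott property]\label{northcott}
For any finite extension $K'/K_0$, every subset of $\P^N(K')$ of bounded height is finite.
\end{lemma}

\begin{proof}
By \eqref{coordinates}, it suffices to consider elements $\alpha\in K'$ of bounded height. Conjugates over $K_0$ have equal height, and the height of a sum or product of two elements is at most the sum of their heights plus $\log2$. So the coefficients of the minimal polynomial of $\alpha$ have bounded height, and we may assume $\alpha\in K_0^\times$. Write $\alpha=P/Q$ with $P,Q\in\Lambda$ coprime. Places of type (a) contribute nothing to $h(P,Q)$, so $h(\alpha)\ge\max\{\mu(P),\mu(Q)\}$. This leaves finitely many choices for $P$ and $Q$.
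\end{proof}

\section{Polarized dynamical systems}\label{systems}

Until Section~\ref{dynamics}, $(X,f,L)$ is a polarized dynamical system of dimension $n\ge1$ over $\oK$. Put $R_a=H^0(X,aL)$ and $R=\bigoplus_{a\ge0}R_a$. A choice of isomorphism $f^*L\cong qL$ gives a ring homomorphism $f^*:R\to R$ taking $R_a$ into $R_{qa}$. The product of two subspaces of $R$ will mean the span of the products of their elements.

\subsection{Choosing an embedding}

\begin{definition}
We call $L$ \emph{adapted} to $f$ if it is very ample, $R$ is generated by $R_1$, and
\begin{equation}\label{adapted}
R_{1+qa}=R_1\cdot f^*R_a\qquad\text{for all }a\ge0.
\end{equation}
\end{definition}

\begin{lemma}\label{multiple}
Some positive multiple of $L$ is adapted to $f$.
\end{lemma}

\begin{proof}
After passing to a multiple, $L$ is very ample and $R$ is generated by $R_1$. The sections in $f^*R_1$ have no common zero on $X$. By the Nullstellensatz, the ideal they generate contains all elements of large degree. Thus there is $c\ge1$ with $R_{b+q}=R_b\cdot f^*R_1$ for all $b\ge c$. Induction on $a$ gives $R_{c+qa}=R_c\cdot f^*R_a$. Taking $a$ divisible by $c$ shows that $cL$ is adapted.
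\end{proof}

Assume from now on that $L$ is adapted. Embed $X$ in $\P^N$ by a basis $x_0,\dots,x_N$ of $R_1$, and write $h_L$ for the resulting height on $X(\oK)$. Represent each $f^*x_i$ by a form $F_i$ of degree $q$. A \emph{lift} of a point of $X$ is a vector of homogeneous coordinates for it. The polynomial map $F=(F_0,\dots,F_N)$ takes lifts of $x$ to lifts of $f(x)$.

We record the classical dichotomy mentioned in the introduction.

\begin{lemma}\label{dichotomy}
The height $h_L$ is bounded on $\Prep(f)$. If $x\in X(\oK)$ is not preperiodic, then $\liminf_{k\to\infty}q^{-k}h_L(f^k(x))>0$.
\end{lemma}

\begin{proof}
By \eqref{adapted} with $a=1$, each $x_i^{q+1}$ is equal on $X$ to a linear combination of the forms $x_bF_c$. So there is an adelic constant $c_v$ with $\|z\|_v^{q+1}\le c_v\|z\|_v\|F(z)\|_v$ for every lift $z$ of a point of $X$. Taking logarithms and integrating, we find $C_0$ such that $h_L(f(x))-C_0\ge q(h_L(x)-C_0)$ for all $x$. Hence
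\[
h_L(f^k(x))-C_0\ge q^k\bigl(h_L(x)-C_0\bigr).
\]
It follows that $h_L\le C_0$ on $\Prep(f)$. An infinite orbit is defined over a single finite extension of $K_0$, so by Lemma~\ref{northcott} it contains a point of height greater than $C_0$. Applying the inequality to that point proves the second claim.
\end{proof}

\subsection{A spanning set of small height}

Define families $\cU_k$ of forms recursively by
\[
\cU_0=(1),\qquad \cU_k=\bigl(x_i\cdot(U\circ F)\bigr)_{0\le i\le N,\ U\in\cU_{k-1}}.
\]
The members of $\cU_k$ have degree $m_k=1+q+\dots+q^{k-1}$. We write $\cU_k(z)$ for the vector of their values at $z$.

\begin{lemma}\label{spanning}
The family $\cU_k$ spans $R_{m_k}$. If $z$ is a lift of a point of $\Prep(f)$, then $h(\cU_k(z))\le C_0k$, where $C_0$ is an upper bound for $h_L$ on $\Prep(f)$.
\end{lemma}

\begin{proof}
Since $m_k=1+qm_{k-1}$, the first claim follows from \eqref{adapted} by induction. For the second, note that $\cU_k(z)=z\otimes F(z)\otimes\dots\otimes F^{k-1}(z)$, and that each factor is a lift of a preperiodic point.
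\end{proof}

\section{Jets at a preperiodic point}\label{jets}

Fix $y\in\Prep(f)$. We may choose a lift $z$ of $y$ whose orbit under $F$ is finite. Indeed, any lift satisfies $F^a(z)=\lambda F^b(z)$ for some $a>b$ and $\lambda\ne0$, and we rescale $z$ by a $(q^a-q^b)$-th root of $\lambda^{-1}$.

Order the coordinates so that $x_0(y)\ne0$. The vectors $z+(0,w_1,\dots,w_N)$ parametrize the chart $x_0\ne0$ of $\P^N$, with $y$ at the origin. Let $I\subset\oK[w]=\oK[w_1,\dots,w_N]$ be the ideal of $X$ in this chart, and let $\fm=(w_1,\dots,w_N)$.

\subsection{The algebra of jets}

Since $y$ may be singular, it is convenient to truncate by a weighted degree. Give $w_1,\dots,w_N$ weights in $[1,2]$ which are linearly independent over $\Q$, so that distinct monomials have distinct weights. For an integer $t\ge1$, let $\fa_t$ be the ideal spanned by the monomials of weight at least $t$. Then $\fm^t\subset\fa_t\subset\fm^{\lceil t/2\rceil}$. Define
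\[
J_t=\oK[w]/(I+\fa_t).
\]
This is a finite dimensional local $\oK$-algebra. The Hilbert--Samuel polynomial of $\mathcal O_{X,y}$ has degree $n$, so there is $\kappa>0$ such that
\begin{equation}\label{samuel}
\dim J_t\ge\kappa t^n\qquad\text{for all }t\ge1.
\end{equation}
Substituting $z+(0,w)$ into a form defines a ring homomorphism $\tau:R\to J_t$. Every polynomial in $w$ of degree at most $a$ comes from a form of degree $a$, so
\begin{equation}\label{onto}
\tau(R_a)=J_t\qquad\text{for }a\ge t.
\end{equation}

For a polynomial $P$, let $P_{<t}$ be the sum of its terms of ordinary degree less than $t$.

\begin{lemma}\label{division}
There is an adelic constant $b_v$, and for each $t\ge1$ a basis of $J_t$, such that the coordinates of the class of any $P\in\oK[w]$ have absolute value at most $b_v^t|P_{<t}|_v$ at every place $v$.
\end{lemma}

\begin{proof}
For $G\ne0$, let $\In(G)$ be the monomial of least weight occurring in $G$. By the Hilbert basis theorem there are nonzero $G_1,\dots,G_s\in I$ such that, for every nonzero $G\in I$, some $\In(G_i)$ divides $\In(G)$. Scale each $G_i$ so that $\In(G_i)$ has coefficient one. Call a monomial \emph{standard} if no $\In(G_i)$ divides it.

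The standard monomials of weight less than $t$ are linearly independent in $J_t$. Otherwise, a nontrivial combination of them would be congruent modulo $\fa_t$ to some $G\in I$, and $\In(G)$ would be standard.

We now show that they span, and bound the coordinates. Choose an integer $e\ge1$ such that, in each $G_i$, the weight of every other monomial exceeds that of $\In(G_i)$ by at least $1/e$. Define a linear operator $\rho$ on $\oK[w]$ as follows. It fixes the standard monomials. Each other monomial is written in one chosen way as $w^\beta\In(G_i)$, and is sent to $w^\beta(\In(G_i)-G_i)$. Then
\[
\rho P\equiv P\pmod I,\qquad|\rho P|_v\le a_v|P|_v,
\]
where $a_v$ is an adelic constant bounding all $|G_i|_v$. By induction on $\ell$, every nonstandard monomial of $\rho^\ell P$ has weight at least $\ell/e$. Hence $\rho^{et}(P_{<t})$ is, modulo $\fa_t$, a combination of standard monomials of weight less than $t$. It has the same class as $P$ in $J_t$, so we may take $b_v=a_v^e$.
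\end{proof}

\subsection{Jets of the spanning set}

\begin{lemma}\label{jetbound}
There is an adelic constant $c_v$ such that, for all $k,t\ge1$ and $U\in\cU_k$, the coordinates of $\tau(U)$ in the basis of Lemma~\ref{division} have absolute value at most $c_v^{kt}$ at every place $v$.
\end{lemma}

\begin{proof}
In this proof $w=(w_0,\dots,w_N)$ has one extra variable. For each $\zeta$ in the finite $F$-orbit of $z$, put $H_\zeta(w)=F(\zeta+w)-F(\zeta)$. Let $a_v$ be an adelic constant bounding the norms of all components of $\zeta+w$ and of $H_\zeta(w)$, for all such $\zeta$. As $H_\zeta$ has no constant term, $(P\circ H_\zeta)_{<t}$ depends only on $P_{<t}$, and
\[
|(P\circ H_\zeta)_{<t}|_v\le a_v^{t-1}|P_{<t}|_v
\]
for every polynomial $P$.

Write $U=x_i\cdot(U'\circ F)$ with $U'\in\cU_{k-1}$, and take $P(w)=U'(F(\zeta)+w)$. Then $U(\zeta+w)=(\zeta_i+w_i)\cdot P(H_\zeta(w))$, so
\[
|U(\zeta+w)_{<t}|_v\le a_v^t\,|U'(F(\zeta)+w)_{<t}|_v.
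\]
By induction on $k$, we get $|U(z+w)_{<t}|_v\le a_v^{kt}$. Setting $w_0=0$ does not increase the norm, and Lemma~\ref{division} gives the result with $c_v$ any adelic constant bounding $a_vb_v$.
\end{proof}

\section{The height inequality}\label{determinants}

We now prove Theorem~\ref{inequality}. Replacing $L$ by $cL$ and $Q_i$ by $Q_0^{c-1}Q_i$ changes none of $D$, $\psi$ and $S$. By Lemma~\ref{multiple}, we may therefore assume that $L$ is adapted. Implied constants in this section depend only on $(X,f,L)$, on $y$, and on the choices made above. They are independent of $D$, $B$, $Q_0$ and $Q_1$.

Put $t=\lceil D^{n/(n+1)}\rceil\le D$. Let $k$ be the least integer with $m_k\ge2D$, and write $m=m_k$. Then $m=O(D)$ and $k=O(\log D)$. Put $J=J_t$ and $j=\dim J$. By \eqref{samuel} and \eqref{onto},
\[
\kappa t^n\le j\le\dim R_m=O(D^n).
\]

\subsection{Two determinants}

Consider the linear map
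\[
\Phi:R_m\oplus R_m\longrightarrow R_{m+D},\qquad\Phi(A_0,A_1)=Q_1A_0-Q_0A_1.
\]
Its rank $s$ is at most $\dim R_{m+D}=O(D^n)$. Since $S$ is dense, evaluations at lifts of points of $S$ span the dual of the image of $\Phi$. So we can choose lifts $z_1,\dots,z_s$ of points of $S$ such that
\[
\ev:R_m\oplus R_m\longrightarrow\oK^s,\qquad\ev(A)=\bigl(\Phi(A)(z_1),\dots,\Phi(A)(z_s)\bigr)
\]
is surjective with kernel $\ker\Phi$. For $i=0,1$ define
\[
\alpha_i:R_m\oplus R_m\longrightarrow\oK^s\oplus J,\qquad\alpha_i(A_0,A_1)=\bigl(\ev(A_0,A_1),\tau(A_i)\bigr).
\]

\begin{lemma}\label{ratio}
The map $\alpha_0$ is surjective, and $\alpha_1=\gamma\circ\alpha_0$ for an endomorphism $\gamma$ of $\oK^s\oplus J$ with $\det\gamma=\psi(y)^j$.
\end{lemma}

\begin{proof}
Since $Q_0(y)\ne0$, the element $\tau(Q_0)$ is a unit of $J$. For $P\in R_{m-D}$, the pair $(Q_0P,Q_1P)$ lies in $\ker\Phi$, and $\alpha_0$ sends it to $(0,\tau(Q_0)\tau(P))$. As $m-D\ge t$, these images fill $0\oplus J$ by \eqref{onto}. Since $\ev$ is surjective, so is $\alpha_0$.

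Put $u=\tau(Q_1)/\tau(Q_0)\in J$. On $\ker\Phi$ we have $\tau(A_1)=u\,\tau(A_0)$. In particular $\alpha_1$ vanishes on $\ker\alpha_0$, and so factors as $\gamma\circ\alpha_0$. The map $\gamma$ is multiplication by $u$ on the subspace $J$, and it induces the identity on the quotient $\oK^s$. Finally, $u-\psi(y)$ is nilpotent, so multiplication by $u$ has determinant $\psi(y)^j$.
\end{proof}

By Lemma~\ref{spanning}, the pairs $(U,0)$ and $(0,U)$ with $U\in\cU_k$ span $R_m\oplus R_m$. Choose $s+j$ of them whose images under $\alpha_0$ form a basis. Let $\Delta_i$ be the determinant whose columns are the images of these pairs under $\alpha_i$, written in the standard basis of $\oK^s$ followed by the basis of Lemma~\ref{division}. Lemma~\ref{ratio} gives $\Delta_0\ne0$ and $\Delta_1=\psi(y)^j\Delta_0$. Therefore
\begin{equation}\label{identity}
j\,h(\psi(y))=h(\Delta_0,\Delta_1).
\end{equation}

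\subsection{The estimate}

In either determinant, each entry of row $\nu\le s$ has the form $Q_1(z_\nu)U(z_\nu)$ or $-Q_0(z_\nu)U(z_\nu)$ with $U\in\cU_k$. Each entry of the last $j$ rows is zero or a coordinate of some $\tau(U)$. Expanding the determinants and using Lemma~\ref{jetbound}, we find at every place that
\[
\|(\Delta_0,\Delta_1)\|_v\le\bigl((s+j)!\bigr)^{\epsilon_v}\,c_v^{ktj}\prod_{\nu=1}^s\bigl\|\bigl(Q_0(z_\nu),Q_1(z_\nu)\bigr)\bigr\|_v\,\|\cU_k(z_\nu)\|_v.
\]
Take logarithms and integrate. We have $h(Q_0(z_\nu),Q_1(z_\nu))\le B$ by the definition of $S$, and $h(\cU_k(z_\nu))\le C_0k$ by Lemma~\ref{spanning}. Thus \eqref{identity} gives
\begin{align*}
j\,h(\psi(y))&\le(s+j)\log(s+j)+ktj\int\log c_v\,dv+s(B+C_0k)\\
&=O\bigl(D^n(B+\log D)+jt\log D\bigr).
\end{align*}
Dividing by $j\ge\kappa t^n$,
\[
h(\psi(y))=O\bigl((D/t)^n(B+\log D)+t\log D\bigr).
\]
Both $(D/t)^n$ and $t$ are at most $2D^{n/(n+1)}$, and Theorem~\ref{inequality} follows.\qed

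\section{Arithmetic dynamics}\label{dynamics}

It remains to deduce Theorem~\ref{rigidity}. Fix polarizations $f^*L\cong qL$ and $g^*M\cong rM$. All four conditions hold if $\dim X=0$, so assume $n=\dim X\ge1$. Since $(4)\Rightarrow(1)$ is immediate, we must prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

\subsection{Reduction to a finitely generated field}

The maps $f$ and $g$ are finite, because each pulls an ample bundle back to an ample bundle. They are therefore surjective, and permute the irreducible components of $X_{\overline\K}$. Replacing $f$ and $g$ by iterates preserves (1) and does not affect (2), (3) or (4). So we may assume that both maps take each component to itself.

The group $\Aut(\overline\K/\K)$ preserves $\Prep(f)\cap\Prep(g)$ and acts transitively on the components. Hence (3) is equivalent to density in every component. We can thus treat each component separately, with its reduced structure, and assume that $\K$ is algebraically closed.

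Choose a finitely generated subfield $K\subset\K$ over which $X$, the two maps and their polarizations are defined. For $a>b$, the ample bundle $(q^a-q^b)L$ is trivial on the closed subscheme where $f^a=f^b$. This subscheme is therefore finite over $K$. It follows that $\Prep(f)\subset X(\oK)$, and likewise for $g$. So we may assume $\K=\oK$.

\subsection{Rigidity}

By Lemma~\ref{multiple}, we may take $L$ adapted to $f$ and $M$ adapted to $g$.

Suppose (1) holds, and let $x\in\Prep(f)$. The $g$-orbit of $x$ lies in $\Prep(f)$, so $h_L$ is bounded on it by Lemma~\ref{dichotomy}. It is defined over one finite extension of $K$, so it is finite by Lemma~\ref{northcott}. This proves (2).

Fakhruddin's theorem~\cite[Theorem 5.1]{Fakhruddin} states that a dominant endomorphism $f$ of a projective variety over an algebraically closed field has a Zariski dense set of periodic points, provided $f^*L-L$ is ample for some line bundle $L$. Thus $\Prep(f)$ is dense, and (2) implies (3).

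Finally, suppose (3) holds. By symmetry, it is enough to show that each $y\in\Prep(f)$ lies in $\Prep(g)$. Replace $L$ by a multiple so that $L-M$ has a section $\sigma$ with $\sigma(y)\ne0$. Let $s_0,\dots,s_e$ be the basis of $H^0(X,M)$ defining $h_M$, and let $B$ bound $h_M$ on $\Prep(g)$. For $\ell\ge1$ put
\[
D=r^\ell,\qquad Q_i=\sigma^D\cdot(g^\ell)^*s_i\in H^0(X,DL).
\]
Wherever $\sigma(x)\ne0$, the point $g^\ell(x)$ has homogeneous coordinates $(Q_0(x):\dots:Q_e(x))$. Renumber the $Q_i$ so that $Q_0(y)\ne0$.

The common preperiodic points $x$ with $Q_0(x)\ne0$ are Zariski dense. At each of them, \eqref{coordinates} gives
\[
h\bigl((Q_i/Q_0)(x)\bigr)\le h_M(g^\ell(x))\le B.
\]
So Theorem~\ref{inequality} applies to every $Q_i/Q_0$, with a constant $C$ independent of $\ell$. Using \eqref{coordinates} again,
\[
h_M(g^\ell(y))\le\sum_{i=1}^eh\bigl((Q_i/Q_0)(y)\bigr)\le eC\,r^{\ell n/(n+1)}(B+\ell\log r)=o(r^\ell).
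\]
By Lemma~\ref{dichotomy} for $(X,g,M)$, the point $y$ is preperiodic for $g$. This proves (4), and with it Theorem~\ref{rigidity}.\qed

\begin{thebibliography}{99}

\bibitem{Baker}
M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem{BD}
M.~Baker and L.~DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011), 1--29.

\bibitem{BPS}
J.~I.~Burgos Gil, P.~Philippon and M.~Sombra, \emph{Height of varieties over finitely generated fields}, arXiv:1408.3222.

\bibitem{Carney1}
A.~Carney, \emph{The arithmetic Hodge Index Theorem and rigidity of dynamical systems over function fields}, arXiv:1810.06342.

\bibitem{Carney2}
A.~Carney, \emph{Heights and arithmetic dynamics over finitely generated fields}, arXiv:2010.07200.

\bibitem{CM}
H.~Chen and A.~Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. \textbf{2258}, Springer, 2020.

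\bibitem{Fakhruddin}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem{Grauert}
H.~Grauert, \emph{\"Uber die Deformation isolierter Singularit\"aten analytischer Mengen}, Invent. Math. \textbf{15} (1972), 171--198.

\bibitem{Habegger}
P.~Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, arXiv:1608.04206.

\bibitem{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Laurent}
M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Looper}
N.~R.~Looper, \emph{Arakelov--Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem{Mahler}
K.~Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

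\bibitem{Moriwaki}
A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem{Yap}
J.~W.~Yap, \emph{Quantitative equidistribution of small points for canonical heights}, arXiv:2410.21679.

\bibitem{YZ1}
X.~Yuan and S.-W.~Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.

\bibitem{YZ2}
X.~Yuan and S.-W.~Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles II: finitely generated fields}, arXiv:1304.3539.

\end{thebibliography}

\end{document}
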